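\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}{Question}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Dense Locally Finite Subgroups of the Infinite Symmetric Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a highly transitive locally finite group is of exactly one of two kinds. Either it is omnigenous, like Hall's universal group, or it is diagonal: every finite alternating group lifts to a subgroup whose orbits are all natural or trivial. We prove that a countable locally finite group of infinite transitivity degree is highly transitive, and that a countably infinite simple locally finite group is highly transitive exactly when it has a Kegel cover with alternating factors. Finally, we show that the highly transitive locally finite groups form a complete analytic set. In particular, no Borel criterion characterizes high transitivity of countable groups.
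\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{highly transitive} if it has a faithful action on a countably infinite set $\Omega$ which is $k$-transitive for every $k$. Equivalently, it embeds densely in the Polish group $S_\infty=\Sym(\Omega)$. Hull and Osin \cite{HO} proved that countable acylindrically hyperbolic groups with trivial finite radical are highly transitive, and asked whether highly transitive groups admit a reasonable classification. They also asked whether a countable group of \emph{infinite transitivity degree}, that is, one with a faithful $k$-transitive action for each $k$, must be highly transitive (Question 6.2 of \cite{HO}).

Etedadialiabadi, Gao, Le Ma\^itre and Melleray \cite{EGLM} studied dense locally finite subgroups of the isometry groups of countable Urysohn spaces, the most basic of which is $S_\infty$. Their list of open problems begins by asking which locally finite groups are highly transitive. They point to two sources of examples.

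The first is the class of omnigenous groups, which includes Hall's universal group. A locally finite group $G$ is \emph{omnigenous} if, for every finite $F\le G$ and every finite group $E$ containing $F$, there are a finite group $F\le\Gamma\le G$ and an epimorphism $\Gamma\to E$ which is the identity on $F$. Countable omnigenous groups are highly transitive (Theorem 1.5 of \cite{EGLM}), and their isomorphism relation is Borel complete by Gao--Li \cite{GL}. The second source consists of the finitary alternating group $\Alt(\N)$ and of groups from Cantor dynamics, such as the group of dyadic permutations. These have the following property.

\begin{defn}
A group $G\le\Sym(\Omega)$ is \emph{diagonal} if for every finite $Y\subseteq\Omega$ there is a subgroup $D\le G$ such that $D$ preserves $Y$, restriction to $Y$ is an isomorphism $D\to\Alt(Y)$, and every orbit of $D$ on $\Omega$ is a single point or is isomorphic to $Y$.
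\end{defn}

Diagonal groups are clearly highly transitive. Our first main result says that there is no third kind of example.

\begin{thm}\label{main}
Let $G$ be a dense locally finite subgroup of $\Sym(\Omega)$. Then exactly one of the following holds:
\begin{enumerate}
\item $G$ is omnigenous, and in every faithful action of $G$, every finite subgroup has a regular orbit;
\item $G$ is diagonal.
\end{enumerate}
Thus a countable locally finite group is highly transitive iff it is omnigenous or isomorphic to a diagonal group, and it cannot be both.
\end{thm}

In particular, if just one finite subgroup has no regular orbit, then $G$ contains elements of order three which cyclically permute three disjoint sets and fix everything else. The same method answers the second question of Hull and Osin for locally finite groups.

\begin{thm}\label{degree}
A countable locally finite group of infinite transitivity degree is highly transitive.
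\end{thm}

Next we look for a criterion stated in terms of finite subgroups only. Call an infinite locally finite group $G$ \emph{of alternating type} if for every finite $F\le G$ there are a finite group $F\le\Gamma\le G$ and a homomorphism $\Gamma\to\Sym(n)$, for some $n$, which is injective on $F$ and whose image contains $\Alt(n)$. For simple groups this means that $G$ has a Kegel cover with alternating factors. (Unlike \cite{Me}, we include $\Alt(\N)$.) Every highly transitive locally finite group is of alternating type. The converse holds up to automorphisms.

\begin{thm}\label{alttype}
Every countable locally finite group of alternating type has a highly transitive normal subgroup with trivial centralizer.
\end{thm}

\begin{cor}\label{simple}
For a countably infinite simple locally finite group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is highly transitive;
\item $G$ has infinite transitivity degree;
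\item $G$ has a Kegel cover with alternating factors.
\end{enumerate}
\end{cor}

For comparison, Bradford--Ersoy--Schneider--Thom \cite{BEST} show that every simple locally finite group which is not finitary linear is mixed identity free. This is the necessary condition for high transitivity found in \cite{HO} for groups not containing $\Alt(\N)$ as a normal subgroup.

For groups that are not simple, Theorem~\ref{alttype} leaves the problem of extending an action of the normal subgroup to the whole group. Our last result shows that this problem is as complicated as it could be.

\begin{thm}\label{analytic}
In the Polish space of countably infinite groups, the set of highly transitive groups is complete analytic. So is the set of highly transitive locally finite groups.
\end{thm}

Hence no sentence of $\mathcal L_{\omega_1\omega}$ characterizes high transitivity, even among locally finite groups. In this precise sense the classification question of Hull and Osin has a negative answer, and Corollary~\ref{simple} has no analogue for general locally finite groups.

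Our methods owe much to the theory of simple locally finite groups. The division of alternating Kegel covers according to the presence of regular orbits is due to Meierfrankenfeld \cite{Me} and Delcroix--Meierfrankenfeld \cite{DeM}, who obtained covers with block-diagonal embeddings in the non-regular case. Our finite tool, Theorem~\ref{finite}, is a close relative of Meierfrankenfeld's results on pseudo-natural orbits. We state it in the form of Babai's unaffected stabilizers theorem \cite{Ba} and prove it in full. The comparison of small supports in different representations goes back to J.~I.~Hall \cite{Ha}. Confined subgroups were introduced by Hartley--Zalesski\u{\i} \cite{HZ} and were determined for diagonal limits of alternating groups by Leinen--Puglisi \cite{LP}. Le Boudec--Matte Bon \cite{LM} used them to classify the highly transitive actions of many groups of dynamical origin, and Proposition~\ref{tail} is a statement of that kind. The classification of finite simple groups enters our proofs only through the Schreier conjecture.

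Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:finite} contains the finite group theory. Theorems~\ref{main} and~\ref{degree} are proved in Section~\ref{sec:dich}, Theorem~\ref{alttype} in Section~\ref{sec:alt}, and Theorem~\ref{analytic} in Section~\ref{sec:analytic}. Section~\ref{sec:open} lists some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and quoted results}
Groups act on the left, $G_z$ is the stabilizer of $z$, and $[g,h]=ghg^{-1}h^{-1}$. The \emph{support} of an element is the set of points it moves. The element is \emph{finitary} if its support is finite. An orbit is \emph{regular} if its point stabilizers are trivial.

\begin{defn}
A finite subset $P$ of a group $G$ \emph{confines} a $G$-set $Z$ if every point of $Z$ is fixed by some element of $P$.
\end{defn}

Thus a finite subgroup $F$ has no regular orbit on $Z$ iff $F\setminus\{1\}$ confines $Z$. We use the following standard results; see \cite{DM} for background.

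\begin{itemize}
\item (Jordan--Wielandt) For each $s$ there is $n$ such that the following holds. A primitive group on a finite or infinite set with more than $n$ points, containing a nontrivial element which moves at most $s$ points, contains the alternating group.
\item (Scott \cite{Sc}) Let $T_1,\dots,T_n$ be nonabelian finite simple groups. A subgroup of $\prod T_i$ which projects onto every factor is a direct product of full diagonal subgroups, one for each part of a partition of $\{1,\dots,n\}$.
\item (Schreier conjecture) The outer automorphism group of a finite simple group is solvable.
\item (Neumann) If $D,D'$ are finite subsets of a $G$-set and all points of $D$ have infinite orbits, then $gD\cap D'=\emptyset$ for some $g\in G$.
\end{itemize}

Recall also that a nontrivial normal subgroup of a primitive group is transitive, and that the centralizer of a transitive group acts freely. If a primitive group has a regular normal subgroup $R$, then an element $a$ has either no fixed points or exactly $|C_R(a)|$ of them.

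\subsection{Giant actions}
A group acting on a finite set $Y$, with $|Y|\ge5$, is \emph{giant} on $Y$ if it induces $\Alt(Y)$ or $\Sym(Y)$. The action need not be faithful.

\begin{lem}\label{giant}
Let $\Gamma$ be a finite group which is giant on $Y$.
\begin{enumerate}
\item Every normal subgroup of $\Gamma$ is giant on $Y$ or acts trivially on $Y$.
\item Any intersection of giant normal subgroups is giant.
\item The least giant normal subgroup $N$ of $\Gamma$ has no proper giant normal subgroup.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is clear, and (2) holds because $[N_1,N_2]\le N_1\cap N_2$. For (3), the least giant normal subgroup of $N$ is invariant under conjugation by $\Gamma$, so it equals $N$.
\end{proof}

\begin{lem}\label{three}
If $a\in\Sym(Y)$ moves at least $3r$ points, where $r\ge5$, then some three $\Alt(Y)$-conjugates of $a$ generate a group having $\Alt(r)$ as a section.
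\end{lem}

\begin{proof}
Choose $I\subseteq Y$ with $|I|=r$ and $aI\cap I=\emptyset$, and generators $u,v$ of $\Alt(I)$. The group $\langle a,uau^{-1},vav^{-1}\rangle$ contains $[u,a]$ and $[v,a]$. These preserve $I$ and act on it as $u$ and $v$.
\end{proof}

\begin{lem}\label{omni}
Let $G$ be locally finite. Suppose that for every finite $F\le G$ and every $r\geq 1$, some subgroup of $G$ containing $F$ acts on a set $Y$, inducing $\Sym(Y)$, in such a way that $Y$ is a union of $r$ regular $F$-orbits. Then $G$ is omnigenous.
\end{lem}

\begin{proof}
Given a finite group $E\ge F$, take $r=[E:F]$ and identify $Y$ with $E$ as an $F$-set. For each $e\in E$ choose $g_e$ inducing left multiplication by $e$. The finite group generated by $F$ and the $g_e$ maps onto $E$ by its action on $Y$, and this map is the identity on $F$.
\end{proof}

\section{Finite Groups with an Alternating Quotient}\label{sec:finite}

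\subsection{Kernels of confined actions}
The point of the next theorem is that $m(k)$ depends neither on $\Gamma$ nor on the size of $Z$.

\begin{thm}\label{finite}
For every $k\ge1$ there is an integer $m(k)\ge10k$ with the following property. Let $\Gamma$ be a finite group which is giant on $Y$, let $Z$ be a $\Gamma$-set, and let $P\subseteq\Gamma$. Assume that
\begin{enumerate}
\item[(i)] $|P|\le k$, and every element of $P$ moves at least $m(k)$ points of $Y$;
\item[(ii)] $P$ confines $Z$;
\item[(iii)] $\Gamma_z$ is transitive on $Y$ for every $z\in Z$.
\end{enumerate}
Then the kernel of the action of $\Gamma$ on $Z$ is giant on $Y$.
\end{thm}

\begin{proof}
We take $m=m(k)$ large in terms of $k$ alone and put $r=\lfloor m/3\rfloor$. Let $N$ be the least giant normal subgroup of $\Gamma$. Suppose for a contradiction that $N$ has an orbit $B\subseteq Z$ with $|B|>1$.

We first reduce to a primitive group. Any element fixing a point of $B$ preserves $B$. So (i)--(iii) still hold after replacing $\Gamma$ by the setwise stabilizer of $B$, $P$ by its intersection with that stabilizer, and $Z$ by a system of maximal proper blocks in $B$. Now $\Gamma$ is primitive on $Z$, $|Z|>1$, and $N$ is transitive on $Z$. The kernel $K$ of the action on $Z$ does not contain $N$. By Lemma~\ref{giant}, $K$ acts trivially on $Y$. Passing to $\Gamma/K$, we may assume that $\Gamma$ is faithful and primitive on $Z$. By (ii), some $a_0\in P$ fixes at least $|Z|/k$ points of $Z$. Let $C$ be the kernel of the action on $Y$.

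\smallskip
\emph{Case 1: $C=1$.} Then $\Alt(Y)\le\Gamma\le\Sym(Y)$. A point stabilizer $H=\Gamma_z$ is transitive on $Y$ and does not contain $\Alt(Y)$, and every conjugate of $H$ meets $P$. Choose points $x_a,x'_a\in Y$, for $a\in P$, such that the $4|P|$ points $x_a,x'_a,ax_a,ax'_a$ are distinct.

Suppose that $H$ preserves a partition of $Y$ into $b\ge2$ blocks of size $c\ge2$. As $bc\ge m$, one of $b,c$ is at least $3k$. So there is a partition of the same shape in which, for every $a\in P$, the points $x_a,x'_a$ share a block while $ax_a,ax'_a$ do not. All partitions of this shape are conjugate under $\Alt(Y)$. Hence some conjugate of $H$ preserves the new partition and misses $P$, which is impossible. Thus $H$ is primitive on $Y$.

Choose further distinct points $w_a$ and $y_{a,j}$, for $a\in P$ and $0\le j\le k$, and put
\[
\sigma_j=\prod_{a\in P}(ax_a\ \ y_{a,j}\ \ w_a)\in\Alt(Y).
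\]
For each $j$ there is $a\in P$ with $\sigma_ja\sigma_j^{-1}\in H$. The same $a$ occurs for two indices $i\ne j$. The two resulting elements of $H$ differ at $x_a$, and each agrees with $a$ outside a set of at most $6k$ points. So $H$ contains a nontrivial element moving at most $12k$ points. By Jordan's theorem $H\ge\Alt(Y)$, a contradiction.

\smallskip
From now on $C\ne1$. Let $S\le C$ be a minimal normal subgroup of $\Gamma$. It is transitive on $Z$.

\smallskip
\emph{Case 2: $R=C_\Gamma(S)$ is giant on $Y$.} Then $R$ is a regular normal subgroup of the primitive group $\Gamma$, so $[R:C_R(a_0)]\le k$. Hence the permutation of $Y$ induced by $a_0$ has a centralizer of index at most $k$ in $\Alt(Y)$. This is impossible, since that centralizer is a proper subgroup and so has index at least $|Y|$.

\smallskip
In the remaining cases both $S$ and $C_\Gamma(S)$ act trivially on $Y$. Thus the action on $Y$ factors through the image of $\Gamma$ in $\Out(S)$.

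\smallskip
\emph{Case 3: $S$ is abelian.} Then $S$ is regular, so $|[S,a_0]|=[S:C_S(a_0)]\le k$. By Lemma~\ref{three}, there is a subgroup $L$ generated by three conjugates of $a_0$ whose image in $\Sym(Y)$ has $\Alt(r)$ as a section. The group $W=[S,L]$ has order at most $k^3$, and $L$ acts trivially on $S/W$. The automorphisms of $S$ which are trivial on both $W$ and $S/W$ form an abelian group. So the image of $L$ in $\Aut(S)$ has an abelian normal subgroup of index at most $(k^3)!$. This gives $r!/2\le(k^3)!$, a contradiction.

\smallskip
\emph{Case 4: $S=T_1\times\dots\times T_n$ with the $T_i$ nonabelian simple.} The group $\Gamma$ permutes the indices $1,\dots,n$. The kernel of this action has solvable image in $\Out(S)$ by the Schreier conjecture, so it acts trivially on $Y$. If some $a\in P$ moved at most $4k$ indices, then three conjugates of $a$ would move at most $12k$ indices, and Lemma~\ref{three} would give $r!/2\le(12k)!$. Hence every $a\in P$ moves more than $4k$ indices. We will construct a point of $Z$ moved by every element of $P$, contradicting (ii).

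Fix $z\in Z$. As $\Gamma=S\Gamma_z$, the group $\Gamma_z$ is transitive on the indices. It normalizes the proper subgroup $S_z$ of $S$. By Scott's lemma, one of the following holds:
\begin{enumerate}
\item[(a)] for every $i$, the projection $R_i$ of $S_z$ to $T_i$ is a proper subgroup;
\item[(b)] for every $i$ there are $i'\ne i$ and an isomorphism $\psi_i\colon T_{i'}\to T_i$ such that $w_i=\psi_i(w_{i'})$ for all $w\in S_z$.
\end{enumerate}
Write $a\in P$ as $a=ch$ with $c\in S$ and $h\in\Gamma_z$. For $s\in S$, the element $a$ fixes $sz$ iff $w=s^{-1}c\,hsh^{-1}$ lies in $S_z$. The coordinates of $w$ are
\[
w_i=s_i^{-1}\,c_i\,\theta_i(s_{a^{-1}i}),
\]
where $\theta_i\colon T_{a^{-1}i}\to T_i$ is an isomorphism. So, for each $i$, a necessary condition for $a$ to fix $sz$ is that $w_i\in R_i$ in case (a), or that $w_i=\psi_i(w_{i'})$ in case (b). Call this condition $(a,i)$. It involves at most four coordinates of $s$.

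Suppose that $a$ moves $i$. We claim that, whatever the other coordinates of $s$ are, some value of $s_i$ violates $(a,i)$. As $s_i$ varies we have $w_i=s_i^{-1}d$ with $d$ constant, which settles case (a). In case (b), $\psi_i(w_{i'})$ is either constant or of the form $d'\alpha(s_i)$ with $d'$ constant and $\alpha\in\Aut(T_i)$. The first possibility is again clear. In the second, an identity $s_i^{-1}d=d'\alpha(s_i)$ would force $d=d'$ and make inversion an automorphism of $T_i$. This proves the claim.

Now go through the elements $a\in P$ in turn. For each, choose an index $i$ which is moved by $a$ and is not involved in any condition selected earlier. Change $s_i$ so that $(a,i)$ fails. At the end, no element of $P$ fixes $sz$.
\end{proof}

\subsection{Fibres and cycles}
In this subsection $\Gamma$ is a finite group which is giant on $Y$, and $P\subseteq\Gamma$ satisfies condition (i) of Theorem~\ref{finite}.

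\begin{lem}\label{subsets}
Suppose that $P$ confines a $\Gamma$-set $Z$, and let $z\in Z$.
\begin{enumerate}
\item If some point of $Y$ is moved by every element of $P$, then $\Gamma_z$ is transitive on $Y$.
\item If some point of $Y$ is moved by all but at most one element of $P$, then either $\Gamma_z$ is transitive on $Y$, or it fixes one point and is transitive on the others.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\Gamma_z$ preserves a subset of $Y$ of size $t$, with $1\le t\le|Y|/2$. Since $\Gamma$ is transitive on $t$-subsets and $P$ confines the orbit of $z$, every $t$-subset is preserved by some element of $P$.

In (1), let $x$ be moved by all of $P$. A $t$-subset which contains $x$ and avoids $Px$ gives a contradiction.

In (2), write $P=P'\cup\{b\}$ and let $x$ be moved by all of $P'$. Choose $y$ moved by $b$ with $y\notin\{x\}\cup P'x$ and $by\ne x$. If $t\ge2$, a $t$-subset which contains $x,y$ and avoids $P'x\cup\{by\}$ gives a contradiction. So $\Gamma_z$ has no invariant subset of size between $2$ and $|Y|-2$, and the conclusion follows.
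\end{proof}

\begin{cor}\label{transfer}
If $P$ confines a faithful $\Gamma$-set $Z$, then $P$ confines $Y$.
\end{cor}

\begin{proof}
Otherwise Lemma~\ref{subsets}(1) and Theorem~\ref{finite} show that the kernel of the action on $Z$ is giant on $Y$, hence nontrivial.
\end{proof}

For a $\Gamma$-set $Z$ and $y\in Y$, define the \emph{fibre}
\[
U_y=\{z\in Z:\Gamma_z\le\Gamma_y\}.
\]
Then $\gamma U_y=U_{\gamma y}$ for all $\gamma\in\Gamma$. A \emph{cycle over $(y_1,y_2,y_3)$} is an element $\tau\in\Gamma$ such that $\tau$ induces the $3$-cycle $(y_1\,y_2\,y_3)$ on $Y$, $\tau$ fixes every point of $Z$ outside $U_{y_1}\cup U_{y_2}\cup U_{y_3}$, and $\tau^3$ acts trivially on $Z$. Conjugates and inverses of cycles are cycles.

\begin{prop}\label{cycles}
Suppose that $P$ confines $Z$ and that some point of $Y$ is moved by all but at most one element of $P$. Then the fibres are pairwise disjoint, and there is a cycle over every triple of distinct points of $Y$.
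\end{prop}

\begin{proof}
Disjointness follows from Lemma~\ref{subsets}(2). The same lemma shows that Theorem~\ref{finite} applies to $Z\setminus\bigcup_yU_y$. So the kernel $K$ of the action on this set is giant on $Y$.

Fix $y\in Y$. The group $\Gamma_y$ is giant on $Y\setminus\{y\}$, and $P\cap\Gamma_y$ confines $U_y$. For $z\in U_y$, the group $\Gamma_z$ is transitive on $Y\setminus\{y\}$ by Lemma~\ref{subsets}(2). By Theorem~\ref{finite} again, the kernel $K_y$ of the action of $\Gamma_y$ on $U_y$ is giant on $Y\setminus\{y\}$.

Let $J\subseteq Y$ have five elements, and let $\Gamma(J)$ be the pointwise stabilizer of $Y\setminus J$. The groups $K\cap\Gamma(J)$ and $K_y\cap\Gamma(J)$, for $y\notin J$, are normal in $\Gamma(J)$ and giant on $J$. By Lemma~\ref{giant}, their intersection $M(J)$ is giant on $J$. It fixes every point of $Z$ outside $\bigcup_{y\in J}U_y$.

Given $y_1,y_2,y_3$, choose five-element sets $J\ni y_2$ and $J'\ni y_3$ with $J\cap J'=\{y_1\}$. Choose $g\in M(J)$ and $h\in M(J')$ with $gy_1=y_2$ and $hy_1=y_3$. In the disjoint union $Y\sqcup Z$, the supports of $g$ and $h$ meet exactly in $V=\{y_1\}\sqcup U_{y_1}$, and the sets $V,gV,hV$ are disjoint. Let $\theta$ be the involution exchanging $v$ and $gv$ for each $v\in V$. Since $g$ and $\theta$ agree on the support of $h$, we have $[g,h]=\theta\cdot h\theta h^{-1}$ on $Y\sqcup Z$. This permutation sends $v\mapsto gv\mapsto hv\mapsto v$ for $v\in V$ and fixes all other points. So $[g,h]$ is the required cycle.
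\end{proof}

\section{The Dichotomy and the Transitivity Degree}\label{sec:dich}

\subsection{Diagonal groups}
The following statement is stronger than what Theorem~\ref{main} requires. It places any given finite subgroup inside a wreath product whose top alternating group lies in $G$.

\begin{thm}\label{wreath}
Let $G\le\Sym(\Omega)$ be dense and locally finite, and suppose that some finite subgroup has no regular orbit. Let $F\le G$ and $Y_0\subseteq\Omega$ be finite. Then there are a finite $F$-invariant set $Y\supseteq Y_0$ and disjoint sets $U_y\subseteq\Omega$ with $y\in U_y$, for $y\in Y$, such that
\begin{enumerate}
\item $fU_y=U_{fy}$ for all $f\in F$ and $y\in Y$;
\item for a suitable identification of $\bigcup_yU_y$ with a product $U\times Y$, under which $U_y=U\times\{y\}$ and $Y=\{u_0\}\times Y$, the group $G$ contains the copy of $\Alt(Y)$ which acts on the second coordinate and fixes the rest of $\Omega$.
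\end{enumerate}
In particular, $G$ is diagonal.
\end{thm}

\begin{proof}
If $G$ has a nontrivial finitary element, then $G\ge\Alt(\Omega)$ by the Jordan--Wielandt theorem, and we take $U_y=\{y\}$. So assume that all nontrivial elements have infinite support.

Let $P\subseteq G\setminus\{1\}$ confine $\Omega$ and have the least possible size $k$. By minimality, some point $x$ is moved by all but one element of $P$. Choose a finite $\langle F,P\rangle$-invariant set $Y\supseteq Y_0\cup\{x\}$ in which each element of $P$ moves at least $m(k)$ points. By density and local finiteness, there is a finite group $\langle F,P\rangle\le\Gamma\le G$ which preserves $Y$ and induces $\Sym(Y)$. Apply Proposition~\ref{cycles} with $Z=\Omega$. The fibres satisfy $y\in U_y$ and (1).

Write $Y=\{1,\dots,n\}$ and let $\sigma_3$ be a cycle over $(1,2,3)$. For $j\ge4$, conjugate $\sigma_3$ by a cycle over $(3,j,j')$, where $j'\notin\{1,2,3,j\}$. This gives a cycle $\sigma_j$ over $(1,2,j)$ which agrees with $\sigma_3$ on $U=U_1$. For $u\in U$, put
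\[
(u,1)=u,\qquad (u,2)=\sigma_3u,\qquad (u,j)=\sigma_j^2u\quad(j\ge3).
\]
In these coordinates $\sigma_j$ acts as $(1\,2\,j)$ on the second factor, and it fixes the rest of $\Omega$. The $3$-cycles $(1\,2\,j)$ generate $\Alt(Y)$, which proves (2). The subgroup $\Alt(Y_0)$ of this copy is the lift required in the definition of a diagonal group.
\end{proof}

\begin{prop}\label{regular}
If $G$ is omnigenous and $Z$ is a faithful $G$-set, then every finite subgroup $F\le G$ has a regular orbit on $Z$.
\end{prop}

\begin{proof}
Let $Y$ be a finite free $F$-set with at least $m(|F|)$ points. As $G$ is omnigenous, the action of $F$ extends to an action of a finite subgroup $\Gamma\le G$ inducing $\Sym(Y)$. The set $F\setminus\{1\}$ does not confine $Y$. By Corollary~\ref{transfer}, it does not confine $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that every finite subgroup has a regular orbit on $\Omega$. A regular orbit of $F'\ge F$ splits into $[F':F]$ regular $F$-orbits, so every finite subgroup has infinitely many. Then $G$ is omnigenous by Lemma~\ref{omni}, and (1) holds by Proposition~\ref{regular}. Otherwise (2) holds by Theorem~\ref{wreath}.

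In a diagonal group, the lifts of two disjoint $3$-cycles in some $\Alt(Y)$ have disjoint supports. They generate a finite group without a regular orbit, so (1) and (2) exclude each other. The last assertion follows, since diagonal groups and countable omnigenous groups are highly transitive.
\end{proof}

We record a rigidity statement for use in Section~\ref{sec:analytic}.

\begin{thm}\label{rigid}
Let $G\le\Sym(\Omega)$ be dense and locally finite, with no nontrivial finitary element. If a finite set $P\subse G$ confines some faithful $G$-set, then $P$ confines $\Omega$.
\end{thm}

\begin{proof}
Suppose that $\omega\in\Omega$ is moved by every element of $P$. Choose a finite $\langle P\rangle$-invariant set $Y\ni\omega$ in which each element of $P$ moves at least $m(|P|)$ points. Choose a finite group $\langle P\rangle\le\Gamma\le G$ which preserves $Y$ and induces $\Sym(Y)$. This contradicts Corollary~\ref{transfer}.
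\end{proof}

\subsection{Infinite transitivity degree}

\begin{prop}\label{bootstrap}
For all $k,r$ there is $j$ with the following property. Let $\Omega$ be countably infinite and let $G\le\Sym(\Omega)$ be locally finite and $j$-transitive. If some subgroup $F\le G$ of order $k$ has at most $r$ regular orbits, then $G$ is dense in $\Sym(\Omega)$.
\end{prop}

\begin{proof}
Put $j=kr+k^2m(k)+1$. By the Jordan--Wielandt theorem we may assume that $G$ has no nontrivial finitary element. Note that $F\ne1$. There is an $F$-invariant set $Y$ with $|Y|<j$ which contains all regular $F$-orbits, and in which every element of $P=F\setminus\{1\}$ moves at least $m(k)$ points. Then $P$ confines $\Omega\setminus Y$.

Let $E\subseteq\Omega\setminus Y$ be finite and nonempty. For each $e\in E$, the elements of $G_e$ preserving $Y$ induce $\Sym(Y)$. So there is a finite group $F\le\Gamma\le G$ preserving $Y$ such that $\Gamma_e$ induces $\Sym(Y)$ for every $e\in E$. Theorem~\ref{finite} applies to $Z=\Gamma E$. It shows that the pointwise stabilizer of $E$ in $\Gamma$ is giant on $Y$.

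As $E$ was arbitrary, the closure of $G$ contains $\Alt(Y)$. By $3$-transitivity it contains every $3$-cycle of $\Omega$, so it is $\Sym(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree}]
The group $G$ is infinite. For each $j$ let $\Omega_j$ be a faithful $j$-transitive $G$-set, which is then countably infinite. Suppose there are a finite $F\le G$ and an integer $r$ such that $F$ has at most $r$ regular orbits on $\Omega_j$ for all large $j$. Then Proposition~\ref{bootstrap} shows that some $\Omega_j$ is highly transitive.

Otherwise, for every $F$ and $r$, there is $j\ge r|F|$ such that $F$ has at least $r$ regular orbits on $\Omega_j$. The setwise stabilizer of a union of $r$ of them induces the full symmetric group on it. By Lemma~\ref{omni}, $G$ is omnigenous, and hence highly transitive.
\end{proof}

\section{Groups of Alternating Type}\label{sec:alt}

In this section we prove Theorem~\ref{alttype}. Let $G$ be countable and of alternating type. Choose finite subgroups $\Gamma_1\le\Gamma_2\le\cdots$ with union $G$, and finite sets $Y_n$ with $|Y_n|\to\infty$, such that $\Gamma_n$ is giant on $Y_n$ and acts faithfully on $Y_{n+1}$. These properties pass to subsequences.

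If, for every finite $F\le G$, the number of regular $F$-orbits on $Y_n$ is unbounded, then $G$ is omnigenous by Lemma~\ref{omni}. In that case $G$ is highly transitive, so it has trivial centre, and we are done. We therefore assume that some finite subgroup $F$ has boundedly many regular orbits on the sets $Y_n$.

\subsection{Construction of an action}

\begin{lem}\label{findP}
After passing to a subsequence, there is a set $P\subseteq\Gamma_1\setminus\{1\}$, of size $k$ say, such that for all $n$:
\begin{itemize}
\item $P$ confines $Y_n$;
\item every element of $P$ moves at least $m(k)$ points of $Y_n$;
\item some point of $Y_n$ is moved by all but one element of $P$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Z$ be a nonprincipal ultraproduct of the sets $Y_n$. Then $G$ acts faithfully on $Z$. By \L o\'s's theorem, it suffices to find $P$ having the three properties with $Z$ in place of $Y_n$.

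Suppose first that some $a\ne1$ is finitary on $Z$. Its normal closure is infinite, because its intersection with $\Gamma_n$ is giant on $Y_n$ for large $n$. The support of this normal closure consists of finitely many $G$-orbits. Passing to the kernel of its action on the finite ones, we find $b\ne1$ whose support is finite and lies in infinite orbits. By Neumann's lemma, $b$ has $2m(2)$ conjugates with pairwise disjoint supports. Let $P$ consist of the product of half of them and the product of the other half.

Suppose now that all nontrivial elements have infinite support. The union $D$ of the regular $F$-orbits in $Z$ is finite. Let $D_0\subseteq D$ consist of the points with finite $G$-orbit. As $G$ is infinite, some $a\ne1$ fixes $D_0$ pointwise. Choose $g$ with $g(D\setminus D_0)\cap D=\emptyset$, so that $D\cap gD\subseteq D_0$. Then $(F\cup gFg^{-1}\cup\{a\})\setminus\{1\}$ confines $Z$. Let $P$ be a minimal subset of it which confines $Z$.
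\end{proof}

Apply Proposition~\ref{cycles} to $\Gamma_n$, with $Y=Y_n$ and $Z=Y_{n+1}$. A cycle is a nontrivial element of $\Gamma_n$, so it moves some point of $Y_{n+1}$. Hence the fibres are nonempty. We can therefore choose $y_n\in Y_n$ inductively so that
\begin{equation}\label{thread}
\text{every element of $\Gamma_n$ which fixes $y_{n+1}$ also fixes $y_n$.}
\end{equation}
Let $H$ be the subgroup of all $g\in G$ which fix $y_n$ for all large $n$. Put $\Omega=G/H$, with base point $\omega=H$. By \eqref{thread}, $H\cap\Gamma_n$ fixes $y_n$, and an element outside $H$ moves $y_n$ for all large $n$. So there is a $\Gamma_n$-equivariant map
\[
\pi_n\colon\Gamma_n\omega\to Y_n,\qquad \gamma\omega\mapsto\gamma y_n,
\]
and any two distinct points of $\Omega$ have distinct images under $\pi_n$ for all large $n$.

It follows that $P$ confines $\Omega$: a point $x$ moved by all of $P$ would give a point $\pi_n(x)$ moved by all of $P$. Moreover $G$ is faithful on $\Omega$, since $\pi_n$ is onto and $\Gamma_{n-1}$ is faithful on $Y_n$.

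We now apply Proposition~\ref{cycles} to $\Gamma_n$, with $Y=Y_n$ and $Z=\Omega$. We refer to the resulting fibres and cycles as being of \emph{level $n$}. A point $x\in\Gamma_n\omega$ lies in the fibre over $\pi_n(x)$. Consequently, any finitely many distinct points of $\Omega$ lie in distinct fibres at all large levels.

\subsection{A highly transitive normal subgroup}
Let $\Sigma$ be the set of all $g\in G$ whose support in $\Omega$ is disjoint from the support of some nontrivial element. It is closed under conjugation and inversion. Let $A$ be the normal subgroup that it generates.

Cycles over disjoint triples have disjoint supports, so all cycles belong to $\Sigma$. Hence $A\cap\Gamma_n$ is giant on $Y_n$, and $\pi_n$ maps $(A\cap\Gamma_n)\omega$ onto $Y_n$. A nontrivial element of $\Gamma_{n-1}$ acts nontrivially on $Y_n$. So it does not centralize $A\cap\Gamma_n$, and it moves a point of $A\omega$. Thus $A$ has trivial centralizer and acts faithfully on the infinite set $A\omega$. It remains to prove the following.

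\begin{lem}
The action of $A$ on $A\omega$ is highly transitive.
\end{lem}

\begin{proof}
For points $x,x'$ in distinct fibres of level $n$, write $x\approx_nx'$ if some cycle of level $n$ sends $x$ to $x'$. This relation is symmetric. We make three observations.

First, if $x\approx_nx'$, then the third fibre of the cycle may be chosen freely among the remaining fibres. Indeed, we can conjugate by a cycle whose triple avoids the fibres of $x$ and $x'$.

Second, if $x\approx_nx'\approx_nx''$ and the three points lie in distinct fibres, then $x\approx_nx''$. To see this, choose cycles $\sigma,\sigma'$ with $\sigma x=x'$ and $\sigma'x'=x''$, such that the third fibre of $\sigma'$ is not that of $x$. Then $\sigma'$ fixes $x$, so the cycle $\sigma'\sigma\sigma'^{-1}$ sends $x$ to $x''$.

Third, if $g\in\Sigma$ and $gx\ne x$, then $x\approx_ngx$ for all large $n$. Let $g'\ne1$ have support disjoint from that of $g$. Take $n$ so large that $g,g'\in\Gamma_{n-1}$ and that $x,gx$ lie in $\Gamma_n\omega$ and in distinct fibres. The element $g'$ moves some $y\in Y_n$, so it moves every point of the fibre $U_y$. Hence $g$ fixes $U_y$ pointwise. In particular, $U_y$ contains neither $x$ nor $gx$. Choose a cycle $\tau$ with $x'=\tau x\in U_y$. The cycle $g\tau g^{-1}$ sends $gx$ to $gx'=x'$. So $x\approx_nx'\approx_ngx$, and the second observation applies.

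Now let $x\ne x'$ be points of $A\omega$, and let $E\subseteq A\omega\setminus\{x,x'\}$ be finite. There is a sequence of distinct points $x=x_0,\dots,x_l=x'$ in which each point is the image of the preceding one under an element of $\Sigma$. For large $n$, the points of $E\cup\{x_0,\dots,x_l\}$ lie in distinct fibres, and $x_i\approx_nx_{i+1}$ for all $i<l$. By the second observation and induction, $x\approx_nx'$. By the first, some cycle sends $x$ to $x'$ and fixes $E$ pointwise. Thus the pointwise stabilizer in $A$ of every finite subset of $A\omega$ is transitive on its complement.
\end{proof}

This completes the proof of Theorem~\ref{alttype}.

\begin{proof}[Proof of Corollary~\ref{simple}]
Conditions (1) and (2) are equivalent by Theorem~\ref{degree}. A highly transitive locally finite group is of alternating type: given $F$, use a large finite invariant set on which $F$ is faithful. Since $G$ is perfect, every finite subgroup lies in the commutator subgroup of a larger finite subgroup. So the quotients in the definition of alternating type may be taken to be alternating groups, which is (3). Finally, (3) implies (1) by Theorem~\ref{alttype} and simplicity.
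\end{proof}

\section{The Complexity of High Transitivity}\label{sec:analytic}

\subsection{Extensions of diagonal limits}
Let $X=\prod_{n\ge1}X_n$, where the $X_n$ are finite sets with at least two elements. Let $A_n=\Sym(X_1\times\dots\times X_n)$ act on the first $n$ coordinates of $X$, and put $A=\bigcup_nA_n$. This group is locally finite. Its orbits are the \emph{tail classes}: two points lie in the same orbit iff they differ in finitely many coordinates. Every tail class is dense in $X$, and $A$ is highly transitive on it.

\begin{prop}\label{tail}
Let $G$ be a group of homeomorphisms of $X$ containing $A$ as a normal subgroup. Then $G$ is highly transitive iff it preserves a tail class.
\end{prop}

\begin{proof}
If $G$ preserves a tail class, then it acts on that class faithfully, by density, and highly transitively.

Conversely, suppose that $G$ is embedded densely in $\Sym(\Omega)$. Then $A$ is dense as well, because $\Sym(\Omega)$ is topologically simple. Let $1\ne a\in A$. The number of points of $X_1\times\dots\times X_n$ moved by $a$ tends to infinity with $n$. By Lemma~\ref{three}, three conjugates of $a$ can generate groups of arbitrarily large order. So $a$ is not finitary on $\Omega$.

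Fix $\omega\in\Omega$. The supports in $X$ of the elements of $A\setminus A_\omega$ are clopen. By Theorem~\ref{rigid}, applied to the faithful $A$-set $X$, they have the finite intersection property. So some $z\in X$ belongs to all of them, that is, $A_z\le A_\omega$. As $A$ is primitive on $Az$, the subgroup $A_z$ is maximal, and thus $A_z=A_\omega$.

The group $G_\omega$ normalizes $A_\omega=A_z$, and $z$ is the only point of $X$ fixed by $A_z$. Hence $G_\omega$ fixes $z$. Since $G=AG_\omega$, we conclude that $Gz=Az$.
\end{proof}

\begin{example}
Take $X=\{0,1\}^{\N}$ and let $\kappa$ change every coordinate. The group $\langle A_n,\kappa\rangle$ acts on $\{0,1\}^n$, and this action is faithful on $\langle A_{n-1},\kappa\rangle$. So $\langle A,\kappa\rangle$ is of alternating type. It preserves no tail class, so it is not highly transitive. Thus the normal subgroup in Theorem~\ref{alttype} cannot always be taken to be the whole group.
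\end{example}

\subsection{Coding trees}
We regard countably infinite groups as group operations on a fixed countable set, with the topology of pointwise convergence. The highly transitive groups form an analytic set, being the projection of a Borel set of pairs consisting of a group and an action. Local finiteness is a Borel condition. The trees $T\subseteq\N^{<\N}$ with an infinite branch form a complete analytic set (Theorem 27.1 of \cite{K}). So Theorem~\ref{analytic} follows from the next proposition.

\begin{prop}
There is a continuous map $T\mapsto G_T$ from trees on $\N$ to countable locally finite groups such that $G_T$ is highly transitive iff $T$ has an infinite branch.
\end{prop}

\begin{proof}
Take $X_n=\{0,\dots,n\}^n\times\{0,1\}^n$. Write the points of $X$ as $x=(s_n,\varepsilon_n)_{n\ge1}$, and write $s|j$ for the initial segment of $s$ of length $j$. Given $T$ and $j\ge1$, define a homeomorphism $\kappa_j$ of $X$ as follows. For every $n\ge j$ it changes the $j$-th bit of $\varepsilon_n$, unless
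\begin{equation}\label{agree}
s_n|j=s_{n+1}|j\in T.
\end{equation}
It changes nothing else. The $\kappa_j$ are commuting involutions.

If $a\in A_n$, then $\kappa_ja\kappa_j$ alters only the first $n$ coordinates, in a way that depends only on the first $n+1$. Hence $\kappa_ja\kappa_j\in A_{n+1}$. Moreover, this element depends on only finitely many of the statements $s\in T$.

Consider a point $x$ for which $s_n|1\ne s_{n+1}|1$ for all $n$. A nonempty product of distinct $\kappa_j$ changes infinitely many coordinates of $x$, so it does not belong to $A$. Therefore
\[
G_T=\langle A,\kappa_1,\kappa_2,\dots\rangle=A\rtimes\bigoplus_{j\ge1}\mathbb Z/2\mathbb Z .
\]
The underlying set of this semidirect product does not depend on $T$, and its multiplication depends continuously on $T$. The group $G_T$ is locally finite, being an extension of one locally finite group by another.

By Proposition~\ref{tail}, $G_T$ is highly transitive iff there is $x\in X$ such that every $\kappa_jx$ lies in the tail class of $x$. This says that, for each $j$, condition \eqref{agree} holds for all large $n$.

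If such an $x$ exists, then for each $j$ the sequence $s_n|j$ is eventually equal to some $t_j\in T$. The $t_j$ form an infinite branch. Conversely, let $b$ be an infinite branch. Choose $s_n\in\{0,\dots,n\}^n$ agreeing with $b$ on as long an initial segment as possible. For each $j$ we have $s_n|j=b|j$ for all large $n$, so \eqref{agree} holds eventually.
\end{proof}

\section{Open Problems}\label{sec:open}

The groups $G_T$ are not finitely generated, and Proposition~\ref{tail} leads to a Borel condition when $G/A$ is finitely generated. A different construction is therefore needed for the following question.

\begin{ques}
Is the set of highly transitive groups complete analytic in the space of finitely generated marked groups?
\end{ques}

The cycles of Proposition~\ref{cycles} resemble the standard generators of the alternating subgroup of a topological full group. However, our argument does not show that their fibres are closed in the topology that all the fibres generate.

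\begin{ques}
Is every countable simple locally finite diagonal group the alternating full group of a minimal ample groupoid?
\end{ques}

Finally, local finiteness is used throughout to reduce to finite primitive groups.

\begin{ques}
Let $G\le\Sym(\Omega)$ be a dense periodic subgroup, and suppose that a finite set of nontrivial elements confines $\Omega$. Must $G$ contain two nontrivial elements with disjoint supports?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Ba} L. Babai, \emph{Graph isomorphism in quasipolynomial time}, arXiv:1512.03547.

\bibitem{BEST} H. Bradford, K. Ersoy, J. Schneider and A. Thom, \emph{Mixed identities for simple locally finite groups}, arXiv:2608.14537.

\bibitem{DeM} S. Delcroix and U. Meierfrankenfeld, \emph{Locally finite simple groups of 1-type}, J. Algebra 247 (2002).

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Graduate Texts in Mathematics 163, Springer, 1996.

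\bibitem{EGLM} M. Etedadialiabadi, S. Gao, F. Le Ma\^itre and J. Melleray, \emph{Dense locally finite subgroups of automorphism groups of ultraextensive spaces}, arXiv:2004.14138.

\bibitem{GL} S. Gao and F. Li, \emph{On the isomorphism relation for omnigenous locally finite groups}, arXiv:2507.03907.

\bibitem{Ha} J. I. Hall, \emph{Infinite alternating groups as finitary linear transformation groups}, J. Algebra 119 (1988).

\bibitem{HZ} B. Hartley and A. E. Zalesski\u{\i}, \emph{Confined subgroups of simple locally finite groups and ideals of their group rings}, J. London Math. Soc. (2) 55 (1997).

\bibitem{HO} M. Hull and D. Osin, \emph{Transitivity degrees of countable groups and acylindrical hyperbolicity}, Israel J. Math. 216 (2016).

\bibitem{K} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{LM} A. Le Boudec and N. Matte Bon, \emph{Confined subgroups and high transitivity}, Ann. H. Lebesgue 5 (2022).

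\bibitem{LP} F. Leinen and O. Puglisi, \emph{Diagonal limits of finite alternating groups: confined subgroups, ideals, and positive definite functions}, Illinois J. Math. 47 (2003).

\bibitem{Me} U. Meierfrankenfeld, \emph{Non-finitary locally finite simple groups}, in: Finite and Locally Finite Groups (Istanbul, 1994), Kluwer, 1995.

\bibitem{Sc} L. L. Scott, \emph{Representations in characteristic $p$}, in: The Santa Cruz Conference on Finite Groups, Proc. Sympos. Pure Math. 37, Amer. Math. Soc., 1980.

\end{thebibliography}

\end{document}
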